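\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{qs}{Conjecture QS}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\inter}[1]{[\![#1]\!]}

\title{Containment of Finitely Ambiguous Probabilistic Automata\\
is Decidable under a Quantitative Schanuel Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

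\begin{document}
\maketitle

\begin{abstract}
Containment of probabilistic automata is undecidable for linear ambiguity. For finite ambiguity, Daviaud et al.\ proved it decidable, subject to Schanuel's conjecture, when one of the two automata is unambiguous, and left the general case open. We prove decidability for two arbitrary finitely ambiguous automata, subject to Schanuel's conjecture and a version of it with polynomial bounds. More generally, under the same assumptions, we decide whether a set definable in the real field with the power functions $y^{\log_2p}$ contains a point whose coordinates are powers of two. Two unconditional results complement this. Containment encodes exponentially good rational approximation of numbers such as $\log2\log3/(\log5\log7)$, which explains the quantitative assumption. Moreover, shortest counterexamples to containment can have non-elementary length.
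\end{abstract}

\section{Introduction}

A probabilistic automaton (PA) $\cA$ assigns to each word $w$ the probability $\inter{\cA}(w)$ that a random run on $w$ accepts~\cite{rabin}. The \emph{containment problem} asks whether two given automata satisfy $\inter{\cA}(w)\le\inter{\cB}(w)$ for every $w$. Its special case with $\inter{\cB}$ constant is the \emph{emptiness problem}, which is already undecidable~\cite{paz}.

One way to recover decidability is to limit the \emph{ambiguity}, that is, the number of accepting runs on a word. Fijalkow, Riveros and Worrell~\cite{frw} showed that emptiness is decidable for finitely ambiguous automata. Daviaud, Jurdzi\'nski, Lazi\'c, Mazowiecki, P\'erez and Worrell~\cite{source} showed that both problems are undecidable for linear ambiguity. They also proved, assuming Schanuel's conjecture, that containment is decidable if one automaton is finitely ambiguous and the other is unambiguous. The case missing from their classification is that of two finitely ambiguous automata. They reduced it to the solvability in natural numbers of inequalities
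\begin{equation}\label{eq:main}
 \sum_i a_i\,q_{i1}^{x_1}\cdots q_{in}^{x_n}\;>\;\sum_i b_i\,r_{i1}^{x_1}\cdots r_{in}^{x_n}
\end{equation}
with positive rational data.

When one side of~\eqref{eq:main} has a single term, the real solutions form a convex set or the complement of one, and the algorithms of~\cite{source} exploit this. In general there is no convexity, and terms may cancel. For instance, if $g$ is an integer-valued sum of exponentials, then $1>g^2$ expresses the Diophantine equation $g=0$.

The relevant number theory has changed recently. In December 2026, proofs were announced of Schanuel's conjecture (by OpenAI, see~\cite{lawton}) and of an effective form of Vojta's conjecture (by OpenAI and by Alp\"oge and collaborators, see~\cite{krav}). The latter work has led to algorithms for the Skolem problem~\cite{krav,jh} and for positivity of simple linear recurrences~\cite{bacc,hj}. It controls cancellation between algebraic numbers. We will see that~\eqref{eq:main}, although its data are rational, also involves near-cancellation between transcendental numbers.

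We obtain the following results.

\paragraph{Containment}
Conjecture QS, stated in Section~\ref{sec:qs}, is a quantitative form of Schanuel's conjecture. It says that a point which nearly violates Schanuel's inequality nearly satisfies a linear relation, with polynomial bounds.

\begin{theorem}\label{thm:containment}
Assume Schanuel's conjecture and Conjecture QS. Then containment is decidable for finitely ambiguous probabilistic automata.
\end{theorem}

We do not prove unconditional decidability, and we do not know whether the announced proof of Schanuel's conjecture yields QS. The formulation of QS is ours. We show that it follows from conjectures of Waldschmidt and Philippon, provided that the constants in the latter are computable.

\paragraph{Integer programming with real powers}
Theorem~\ref{thm:containment} is an instance of a more general statement. The generality is needed for our induction.

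\begin{theorem}\label{thm:ip}
Assume Schanuel's conjecture and Conjecture QS. Given a first-order formula $\varphi$ over the ordered field of reals with the functions $y\mapsto y^{\log_2p}$, $p$ prime, it is decidable whether $\varphi(2^{x_1},\dots,2^{x_n})$ holds for some integers $x_1,\dots,x_n$.
\end{theorem}

The real quantifiers in $\varphi$ are arbitrary. The integer quantifiers cannot be, since the real field with the powers of $2$ and the powers of $3$ defines $\Z$~\cite{hier}.

\paragraph{Hardness}
The remaining two results are unconditional. The first shows that transcendental bases are intrinsic to containment.

\begin{theorem}\label{thm:hard}
Containment for finitely ambiguous PA is Turing equivalent to the solvability in integers of finite systems of inequalities $\sum_i c_i2^{\mu_{i1}x_1+\dots+\mu_{in}x_n}>0$, where the $c_i$ are rational and the $\mu_{ij}$ lie in the field $\Q(\log_23,\log_25,\log_27,\dots)$.
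\end{theorem}

\begin{theorem}\label{thm:tower}
For every $k\ge2$ there are finitely ambiguous PA with $O(k)$ states and letters, and with probabilities of $O(\log k)$ bits, for which containment fails, but only on words whose length is at least a tower of $k$ twos.
\end{theorem}

\paragraph{Related work}
From~\cite{source} we take the reduction to~\eqref{eq:main} and the use of Kronecker's theorem to round real solutions. Karimov et al.~\cite{klnow} combine Kronecker's theorem with Baker's to solve linear inequalities in the powers of two bases. Our algorithm searches for a proof that there is no solution, and we establish termination in a saturated model. This scheme is used for recurrences in~\cite{jh,hj}, where it is credited to OpenAI. The joint use of Schanuel's conjecture and Ax's theorem to study power functions goes back to Zilber~\cite{zilber}. Our main new step is Lemma~\ref{lem:main}, which rules out near-cancellation for all functions definable with real powers.

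\paragraph{Organisation of the paper}
Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:problems} reduces Theorems~\ref{thm:containment} and~\ref{thm:ip} to one decision problem, which Section~\ref{sec:dec} solves. Section~\ref{sec:hard} proves Theorems~\ref{thm:hard} and~\ref{thm:tower}. Section~\ref{sec:conj} derives QS from the earlier conjectures.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation}
For a vector $x$, we write $|x|$ for the maximum norm. Functions of one variable, as in $2^x$ or $e^x$, are applied to vectors coordinatewise.

\subsection{Probabilistic automata and ambiguity}

We use the conventions of~\cite{source}. A PA has finitely many states, some of them final, an initial distribution, and a distribution of successors for each state and letter. Distributions have rational values and total mass at most $1$. The weight of a run is the product of its initial probability and its transition probabilities. A run is accepting if it has positive weight and ends in a final state, and $\inter{\cA}(w)$ is the total weight of the accepting runs on $w$. The automaton is \emph{finitely ambiguous} if the number of these runs is bounded independently of $w$.

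\begin{proposition}[{\cite[Section 5.1]{source}}]\label{prop:translation}
From finitely ambiguous PA $\cA$ and $\cB$ one can compute finitely many inequalities of the form~\eqref{eq:main} such that containment fails if and only if one of them has a solution in natural numbers.
\end{proposition}

We also need the following consequence of Kronecker's theorem; see \cite[Corollary 2.8]{kp} and \cite[Section 6.4]{source}.

\begin{fact}\label{fact:kronecker}
Let $X\subseteq\R^n$ be open and non-empty, and let $C$ be a convex cone with $X+C\subseteq X$. If no non-zero integer vector is orthogonal to $C$, then $X$ contains an integer point.
\end{fact}

\subsection{Schanuel's conjecture with bounds}\label{sec:qs}

Schanuel's conjecture, which we need only for real numbers, says that $\Q(z,e^z)$ has transcendence degree at least $n$ whenever $z_1,\dots,z_n$ are linearly independent over $\Q$. It implies that the theory of $\R_{\exp}=(\R,+,\cdot,<,\exp)$ is decidable~\cite{mw}.

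By the Jacobian criterion, the conjecture can be restated as follows. If $n+1$ integer polynomials in $2n$ variables vanish at $(z,e^z)$ and have independent gradients there, then $m\cdot z=0$ for some non-zero $m\in\Z^n$. We attach bounds to this statement. An integer polynomial has \emph{size at most $T$} if its degree is at most $T$ and its coefficients have absolute value at most $e^T$.

\begin{qs}
For every $n\ge1$ there is an integer $C$, computable from $n$, with the following property. Let $T\ge2$, let $z\in\R^n$ satisfy $|z|\le T$, and let $P_0,\dots,P_n\in\Z[X_1,\dots,X_n,Y_1,\dots,Y_n]$ have size at most $T$. Suppose that, at the point $(z,e^z)$,
\begin{itemize}
\item every $P_i$ has absolute value at most $\exp(-T^C)$, and
\item some minor of order $n+1$ of their Jacobian matrix has absolute value at least $e^{-T}$.
\end{itemize}
Then $|m\cdot z|\le e^{-T}$ for some non-zero $m\in\Z^n$ with $|m|\le T^C$.
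\end{qs}

The differential analogue of Schanuel's conjecture is a theorem.

\begin{fact}[Ax~\cite{ax}]\label{fact:ax}
Let $D$ be a derivation of a field of characteristic zero, and let $N\ge1$. Suppose that $Dy_i/y_i=Dz_i$ for $1\le i\le N$, and that the $Dz_i$ are linearly independent over $\Q$. Then $y_1,\dots,y_N,z_1,\dots,z_N$ have transcendence degree at least $N+1$ over the constants of $D$.
\end{fact}

\subsection{The real field with power functions}

Fix distinct primes $p_1=2,p_2,\dots,p_s$. Put
\[
 \ell_i=\log p_i,\qquad K=\Q(\ell_2/\ell_1,\dots,\ell_s/\ell_1).
\]
Elements of $K$ are presented as quotients of integer polynomials in these generators. Let $\R_K$ be the ordered field of reals with, for each $\lambda\in K$, a constant for $\lambda$ and the function $y\mapsto y^\lambda$ on $y>0$. It is definable without parameters in $\R_{\exp}$.

Call $X\subseteq\R^n$ \emph{log-definable} if $\{2^x: x\in X\}$ is definable without parameters in $\R_K$. Log-definable sets include the half-spaces defined over $K$, and they are closed under Boolean operations, products, $K$-linear images and taking interiors. A \emph{power sum} in variables $\xi$ is a finite sum $g(\xi)=\sum_\mu c_\mu2^{\mu\cdot\xi}$ whose \emph{exponents} $\mu$ are vectors over $K$. When differentiating power sums we omit the common factor $\log 2$.

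The structure $\R_K$ is o-minimal, model complete, and polynomially bounded with field of exponents $K$~\cite{wilkie,miller}. We record the consequences that we use. Let $\cR$ be elementarily equivalent to $\R_{\exp}$. Until the end of Section~\ref{sec:dec}, ``definable'' and the definable closure $\dcl$ refer to the language of $\R_K$. Let $\cP\subseteq\cR$ be the definable closure of a finite tuple. It is a countable field containing $K$, and an elementary substructure in that language.

A tuple is \emph{independent} over $\cP$ if no coordinate is definable from $\cP$ and the preceding coordinates. By cell decomposition, such a tuple lies in the interior of every $\cP$-definable set that contains it.

\begin{fact}\label{fact:growth}
For every $\cP$-definable $f:\cR\to\cR$ there are $c,a_1,\dots,a_k\in\cP$ and $N\in\N$ such that $|f(y)|\le c\,(1+|y|+\sum_i|y-a_i|^{-1})^N$ for all $y\notin\{a_1,\dots,a_k\}$.
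\end{fact}

Here the $a_i$ are the discontinuities of $f$, and the bound is polynomial boundedness at these points and at $\pm\infty$.

\begin{fact}\label{fact:implicit}
If $a\in\dcl(2^u)$ is positive, then there are $w\in\cR^d$ and power sums $g_1,\dots,g_d$ with coefficients in $K$ such that
\[
 2^{w_1}=a,\qquad g_1(u,w)=\dots=g_d(u,w)=0,\qquad \det(\partial g_i/\partial w_j)(u,w)\ne0 .
\]
Moreover, every $2^{w_i}$ belongs to $\dcl(2^u)$.
\end{fact}

This is the usual description of definable closure by implicit functions; compare~\cite{jw}. Model completeness gives an existential definition of $a$. Splitting variables by sign, naming subterms and inverses, and summing squares turns it into one equation in positive variables. By \cite[Theorem 5.1]{wilkie}, some solution is also a non-singular solution of a square system. Such a system has finitely many non-singular solutions, so each is definable.

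\begin{fact}[Valuation inequality {\cite[Section 5]{vdd}}]\label{fact:valuation}
Give $\cR$ the valuation whose ring is the convex hull of $\cP$. For $y\in\cR^k$, the value group of $\dcl(\cP,y)$ is a $K$-vector space of dimension at most $k$. If the dimension is $k$, then $y$ is independent over $\cP$.
\end{fact}

\section{Decision problems}\label{sec:problems}

In place of the problem IP+EXP of~\cite{source}, we study \emph{integer programming with powers}, or IP+POW:
\begin{itemize}
\item \textbf{Input:} primes $p_1=2,p_2,\dots,p_s$, and a formula describing a log-definable set $X\subseteq\R^n$.
\item \textbf{Question:} does $X$ contain a point of $\Z^n$?
\end{itemize}

\begin{theorem}\label{thm:pow}
Assuming Schanuel's conjecture and Conjecture QS, IP+POW is decidable.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:containment} and~\ref{thm:ip}]
Theorem~\ref{thm:ip} is a special case of Theorem~\ref{thm:pow}. For Theorem~\ref{thm:containment}, apply Proposition~\ref{prop:translation}, and let $p_1,\dots,p_s$ include all primes occurring in the bases. Each base $q$ satisfies $\log_2q\in K$ and $q^{x}=(2^x)^{\log_2q}$. Hence the set of non-negative real solutions of~\eqref{eq:main} is log-definable.
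\end{proof}

\section{Decidability of integer programming with powers}\label{sec:dec}

This section proves Theorem~\ref{thm:pow}. The idea is that the largest coordinates of a huge integer solution behave like generic real numbers. They can therefore be moved within a region that is large enough for Kronecker's theorem. The existence of this region is a log-definable condition on the other coordinates, so we can argue by induction. We make ``huge'' precise by working in a non-standard model.

\subsection{The decision procedure}

Add a unary predicate $Z$ to the language of $\R_{\exp}$, and let $\cT$ consist of the following sentences.
\begin{enumerate}
\item[(T1)] All sentences true in $\R_{\exp}$.
\item[(T2)] $Z$ is a subring containing $1$, with no element strictly between $0$ and $1$.
\item[(T3)] Every non-zero $m\in Z^s$ satisfies $|m\cdot\ell|\ge\exp(-\sum_i|m_i|\ell_i)$.
\item[(T4)] For each $n$ and $b$, Conjecture QS for polynomials with at most $b$ monomials and degree at most $b$ in $X$.
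\end{enumerate}
In (T4), the coefficients and the exponents of $Y$ are quantified over $Z$, and the value of $Y^m$ at $e^z$ is written $\exp(m\cdot z)$. Thus each pair $(n,b)$ gives one first-order sentence.

Under our assumptions, $\cT$ is recursively enumerable and holds in $(\R_{\exp},\Z)$. For (T3), note that $|\log(a/b)|\ge1/\max(a,b)$ for distinct positive integers $a,b$. In a model of $\cT$ we continue to write $\N$, $\Z$ and $\Q$ for the standard numbers.

\begin{proposition}\label{prop:transfer}
Let $(\cR,Z)$ be an $\aleph_1$-saturated model of $\cT$, and let $x\in Z^n$.
\begin{enumerate}
\item[(a)] Each element of $\dcl(2^x)$ is at most $2^{N(1+|x|)}$ for some $N\in\N$.
\item[(b)] If $x$ satisfies the formula of a log-definable set $X\subseteq\R^n$, then $X\cap\Z^n\neq\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:pow}]
Run two searches in parallel. The first enumerates $\Z^n$ and tests membership in $X$ using the decision procedure for $\R_{\exp}$. The second looks for a proof from $\cT$ that $X$ has no point in $Z^n$. Either outcome gives a correct answer.

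If the second search never succeeds, then some model of $\cT$ has a point of $X$ in $Z^n$. We may take the model to be $\aleph_1$-saturated. By Proposition~\ref{prop:transfer}(b), the first search then succeeds.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}\label{sec:transfer}

We use induction on $n$. Suppose first that $n=0$ or that $|x|$ is bounded by a natural number. Then $x\in\Z^n$ by (T2). Both claims follow from (T1), since $\dcl(2^x)$ consists of elements definable without parameters.

Assume from now on that $t=|x|$ exceeds every natural number. Call $a\in\cR$ \emph{small} if $|a|^j\le t$ for all $j\in\N$. The small elements form a convex subring that contains $\log t$ but not $t$. Put
\[
 \cO=\{a:|a|\le e^T\text{ for some small }T\},\qquad
 \mm=\{a:|a|\le e^{-T}\text{ for all small }T\}.
\]
Then $\cO$ is a convex valuation ring with maximal ideal $\mm$, and $t\in\cO$. The element $2^a$ is a unit of $\cO$ exactly when $a$ is small.

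The vectors $m\in\Z^n$ with $m\cdot x$ small form a proper subgroup with torsion-free quotient. A unimodular change of coordinates affects neither the proposition nor the notion of smallness. We may therefore assume that $x=(x',x'')$, where $x'$ has length $n'\ge1$, all coordinates of $x''$ are small, and
\begin{equation}\label{eq:large}
 m\cdot x'\text{ is not small for any non-zero }m\in\Z^{n'}.
\end{equation}

A linear form with coefficients in $K$ can still be small at $x'$. Choose a basis of the space of such forms, and extend it to a basis of all forms. This gives an invertible matrix over $K$ with row blocks $U$ and $V$. The vector $u=Ux'$ is small, and no non-trivial $K$-linear combination of the coordinates of $v=Vx'$ is small. Let
\[
 \cP_j=\dcl(2^{x''},2^{u_1},\dots,2^{u_j}).
\]
The following lemma is proved in Section~\ref{sec:mainlemma}.

\begin{lemma}\label{lem:main}
If $\cP_{j-1}\subseteq\cO$, then $2^{u_j}-a\notin\mm$ for every $a\in\cP_{j-1}$.
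\end{lemma}

By (a) for $x''$, we have $\cP_0\subseteq\cO$. Lemma~\ref{lem:main} and Fact~\ref{fact:growth} now give $\cP_j\subseteq\cO$ for each $j$ in turn. Consequently $\cP=\dcl(2^{x''},2^u)$ is contained in $\cO$, and $2^u$ is independent over $\cP_0$.

\paragraph{Proof of (a)}
Use the valuation of Fact~\ref{fact:valuation}. Since $\cP\subseteq\cO$, the values of the coordinates of $2^v$ are linearly independent over $K$. They therefore form a basis of the value group of $\dcl(\cP,2^v)=\dcl(2^x)$. So each element of this field is bounded by $a2^{\lambda\cdot v}$ for some $a\in\cP$ and some vector $\lambda$ over $K$. As $a\le2^t$, claim (a) follows.

\paragraph{Proof of (b)}
Write points of $X$ in the coordinates $(v,u,x'')$, and let $X_0$ be the fibre of $X$ in $\cR$ over $(u,x'')$. Let $\Sigma$ be the set of vectors $v^*$ such that
\[
 2^{\lambda\cdot v^*}>a\quad\text{for all $a\in\cP$ and all $\lambda$ over $K$ with }\lambda\cdot v>0 .
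\]
This set is convex and contains $v$. For $v^*\in\Sigma$, the coordinates of $2^{v^*}$ have linearly independent values. By Fact~\ref{fact:valuation}, $2^{v^*}$ is independent over $\cP$, so $v^*$ is not on the boundary of $X_0$. By (T1), a segment that starts in $X_0$ and avoids its boundary stays in $X_0$. Hence $\Sigma\subseteq X_0$.

By saturation, finitely many of the conditions defining $\Sigma$ already imply membership in $X_0$. Thus there are vectors $\lambda_1,\dots,\lambda_k$ over $K$, with $\lambda_i\cdot v>0$, such that the log-definable condition
\[
 \psi(c,u,x''):\qquad \forall v^*\ \Bigl(\bigwedge_i\lambda_i\cdot v^*>c\ \Rightarrow\ (v^*,u,x'')\in X\Bigr)
\]
holds for some $c$. Let $X''$ be the set of those $b$ for which $\{u^*:\exists c\,\psi(c,u^*,b)\}$ has non-empty interior. It is log-definable. Since $2^u$ is independent over $\cP_0$, the tuple $x''$ satisfies its formula. By induction, $X''$ contains a standard integer point $b$.

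We finish the argument in $\R$. By Baire's theorem, one of the sets $\{u^*:\psi(c,u^*,b)\}$ with $c\in\N$ is somewhere dense. By o-minimality it contains a non-empty open set $B$. Then
\[
 X'=\{\xi\in\R^{n'}:U\xi\in B,\ \lambda_i\cdot V\xi>c\text{ for all }i\}
\]
is open, satisfies $X'\times\{b\}\subseteq X$, and is stable under adding the cone
\[
 \{\xi:U\xi=0,\ \lambda_i\cdot V\xi\ge0\text{ for all }i\}.
\]
The inequalities $\lambda_i\cdot v^*>0$ have a solution in $\cR$, hence in $\R$. So $X'$ is non-empty and the cone spans $\ker U$. An integer vector orthogonal to $\ker U$ is a $K$-linear combination of the rows of $U$. Its product with $x'$ is then small, so it is zero by~\eqref{eq:large}. Fact~\ref{fact:kronecker} gives an integer point of $X'$, and hence one of $X$. \qed

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:mainlemma}

We keep the notation of Section~\ref{sec:transfer} and work in the residue field $\F=\cO/\mm$, writing $\bar a$ for the residue of $a$. We first turn QS into an exact statement about $\F$. From it we construct a derivation, to which we apply Ax's theorem.

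Both $Z\cap\cO$ and $\Q(\ell)$ embed in $\F$. We use three subfields of $\F$:
\begin{itemize}
\item $\F_0$, generated by the small elements of $Z$;
\item $\F_1$, generated by $Z\cap\cO$, which contains the coordinates of $x$;
\item $L$, generated by $\F_0$ and $K$.
\end{itemize}
The field $\F_0$ is uncountable. Indeed, the conditions that an element of $Z$ be small and avoid a given countable set are finitely satisfiable in $\Z$, so saturation applies.

\paragraph{Schanuel's inequality in the residue field}
Let $z\in\cR^N$ be small. A \emph{relation} of $z$ is an ordinary Laurent polynomial $P\in(Z\cap\cO)[X,Y^{\pm1}]$ with $P(z,e^z)\in\mm$. Its \emph{differential} is the linear form on $\F^N\times\F^N$ given by
\[
 dP(\xi,\eta)=\sum_i\xi_i\frac{\partial P}{\partial X_i}+\sum_i\eta_iY_i\frac{\partial P}{\partial Y_i},
\]
evaluated at $(z,e^z)$ and reduced modulo $\mm$.

\begin{lemma}\label{lem:rank}
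Let $H$ be the smallest linear subspace of $\F^N$ that is defined over $\F_0$ and contains $\bar z$. The differentials of the relations of $z$ have rank at most $\dim H$ on $H\times H$.
\end{lemma}

\begin{proof}
Choose a maximal family of coordinates of $z$ whose residues are linearly independent over $\F_0$, and divide it by a small common denominator. This gives a small vector $z^*\in\cR^k$ with $\F_0$-independent residues, and a matrix $A$ with small entries in $Z$, such that $z\equiv Az^*$ modulo $\mm$. The columns of $A$ form a basis of $H$. We may assume $k\ge1$.

For a relation $P$, put $P^*(X,Y)=Y^bP(AX,Y^A)$. Here $Y^A$ lists the monomials whose exponents are the rows of $A$, and $b$ is a small vector over $Z$ that makes all exponents non-negative. The number of monomials of $P^*$ and its degree in $X$ are standard, and its size is small. Since $\exp(\mm)\subseteq1+\mm$, we have $P^*(z^*,e^{z^*})\in\mm$. Its differential there is a non-zero multiple of $dP(A\xi,A\eta)$.

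Suppose that the rank exceeds $k$. Then $k+1$ of the $P^*$ have a Jacobian minor outside $\mm$, and the premises of (T4) hold for every sufficiently large small $T$. For these $T$, the set
\[
 G_T=\{m\in Z^k: m\text{ is small and }|m\cdot z^*|\le e^{-T}\}
\]
thus contains a non-zero vector.

The $\cR$-linear span of $G_T$ decreases as $T$ grows, so it is constant for all small $T$ beyond some small $T_0$. Fix a non-zero $m\in G_{T_0}$. For each small $T\ge T_0$, Cramer's rule expresses $m$ as a combination of at most $k$ members of $G_T$. The coefficients are small, because a non-zero determinant over $Z$ has absolute value at least $1$. Hence $|m\cdot z^*|\le te^{-T}$. As $\log t$ is small, it follows that $m\cdot z^*\in\mm$. This contradicts the choice of $z^*$.
\end{proof}

\begin{lemma}\label{lem:notinL}
The numbers $\ell_1,\dots,\ell_s$ are algebraically independent over $\F_1$. Moreover, $\lambda\cdot\bar x'\notin L$ for every non-zero $\lambda\in K^{n'}$.
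\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:rank} to $z=\ell$. By (T3) we have $H=\F^s$, and the relations $Y_i-p_i$ already have rank $s$. A non-zero polynomial over $Z\cap\cO$ of least degree that vanishes at $\ell$ in $\F$ would have non-zero gradient, and would raise the rank to $s+1$. This proves the first claim. It follows that $\F_1$ is linearly disjoint from $K$ over $\Q$, and from $L$ over $\F_0$.

Let $\kappa_1,\dots,\kappa_k$ be a basis of the $\Q$-span of the entries of $\lambda$. Then $\lambda\cdot x'=\sum_i\kappa_ia_i$, where each $a_i$ is a non-trivial rational combination of the coordinates of $x'$. Suppose that the residue of this sum is $\kappa_0\in L$. Then $\kappa_0,\dots,\kappa_k$ are linearly dependent over $\F_1$, hence over $\F_0$. Since $\kappa_1,\dots,\kappa_k$ are independent over $\F_1$, comparing coefficients gives $\bar a_i\in\F_0$. As $Z\cap\cO$ embeds in $\F$, each $a_i$ is a quotient of small elements of $Z$. So $a_i$ is small, contrary to~\eqref{eq:large}.
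\end{proof}

\paragraph{A counterexample yields a derivation}
Suppose that Lemma~\ref{lem:main} fails, so that $2^{u_j}-a\in\mm$ for some $a\in\cP_{j-1}\subseteq\cO$. Then $a>0$. Apply Fact~\ref{fact:implicit} to $a$ and the tuple $(x'',u_1,\dots,u_{j-1})$, obtaining $w$ and $g_1,\dots,g_d$. Non-zero elements of the field $\cP_{j-1}$ are units of $\cO$. Hence $w$ is small and the Jacobian determinant has non-zero residue. Put
\[
 \zeta=(x'',u_1,\dots,u_j,w),\qquad g_0=2^{u_j}-2^{w_1},
\]
and regard $g_0,\dots,g_d$ as power sums in variables corresponding to $\zeta$.

For an exponent $\mu$, let $y_\mu\in\F$ be the residue of $2^{\mu\cdot\zeta}$. A power sum $g$ with coefficients $c_\mu\in L$ has the \emph{value} $\sum c_\mu y_\mu$ and the \emph{differential} $dg(\nu)=\sum c_\mu(\mu\cdot\nu)y_\mu$. Let $W$ be the space of vectors over $\F$ supported on the $w$-coordinates. All of $g_0,\dots,g_d$ have value zero, and the map $(dg_1,\dots,dg_d)$ is bijective on $W$.

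By Lemma~\ref{lem:notinL}, the images of $\bar u_1,\dots,\bar u_j$ in the $L$-vector space $\F/L$ are linearly independent over $K$. Choose an $L$-basis of their span. Their coordinates in this basis generate a countable extension of $K$. Since $L$ is uncountable, we can map the basis to elements of $L$ that are linearly independent over that extension. We obtain an $L$-linear map $\phi:\F\to L$ such that
\begin{equation}\label{eq:phi}
 \phi(1)=0,\qquad \phi(\bar u_1),\dots,\phi(\bar u_j)\text{ are linearly independent over }K.
\end{equation}
Let $\nu$ be the unique vector in $\phi(\bar\zeta)+W$ on which $dg_1,\dots,dg_d$ vanish. Its $x''$-coordinates are zero.

\begin{lemma}\label{lem:tangent}
Every power sum $g$ over $L$ with value zero satisfies $dg(\nu)=0$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix whose rows are the exponents of $g,g_1,\dots,g_d$ together with the unit vectors of the $w$-coordinates. Consider the small vector $z=(\ell,\ \ell_1M\zeta)$, and define $H$ as in Lemma~\ref{lem:rank}. Let $H_0\subseteq H$ be the subspace on which the first $s$ coordinates vanish. We omit these coordinates when writing its elements. The $\ell_i$ are linearly independent over $\F_0$, so $\dim H_0=\dim H-s$. Put $E=H_0\cap MW$.

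We use three families of relations of $z$.
\begin{enumerate}
\item Each coordinate $\ell_1\mu\cdot\zeta$ is a $K$-linear combination of the coordinates $\ell_1w_i$, plus a $\Q(\ell)$-linear combination of the entries of $x$. Clearing denominators gives relations in $X$ alone, with coefficients in $\Z[x]\subseteq Z\cap\cO$. If their differentials vanish at $(\xi,0)$ with $\xi\in H_0$, then $\xi\in MW$. So these differentials have rank at least $\dim H_0-\dim E$, and they vanish on $0\times H$.
\item The differentials of $Y_i-p_i$, for $i\le s$, have rank $s$ on $0\times H$, with kernel $0\times H_0$.
\item Clearing denominators in $g,g_1,\dots,g_d$ gives relations that are linear in $Y$, with coefficients polynomial in $X_1,\dots,X_s$. On $0\times H_0$ their differentials define a linear map $J:H_0\to\F^{d+1}$. Up to non-zero scaling of its coordinates, $J$ sends a vector $M\nu'\in H_0$ to $(dg,dg_1,\dots,dg_d)(\nu')$.
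\end{enumerate}
The three families are in block triangular form, so Lemma~\ref{lem:rank} gives
\[
 (\dim H_0-\dim E)+s+\operatorname{rank}J\le\dim H .
\]
Thus $\operatorname{rank}J\le\dim E$. But $J$ is injective on $E$, because $(dg_1,\dots,dg_d)$ is injective on $W$. Therefore $J(H_0)=J(E)$.

The space $H$ is defined over $\F_0$, so it is stable under coordinatewise application of $\phi$. Applying $\phi$ to $\bar z/\ell_1$, whose first $s$ coordinates lie in $K$, shows that $M\phi(\bar\zeta)\in H_0$. We can now subtract an element of $E$ with the same image under $J$. This yields a vector in $\phi(\bar\zeta)+W$ on which $dg,dg_1,\dots,dg_d$ all vanish. By uniqueness, that vector is $\nu$.
\end{proof}

Let $L'$ be the field generated over $L$ by all the $y_\mu$. It contains the entries of $\nu$, by Cramer's rule. Lemma~\ref{lem:tangent} says precisely that
\[
 Dy_\mu=(\mu\cdot\nu)\,y_\mu,\qquad D|_L=0
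\]
is a well-defined derivation of $L'$.

\paragraph{The contradiction}
By~\eqref{eq:phi}, the $K$-span of the entries of $\nu$ has a basis consisting of $\phi(\bar u_1),\dots,\phi(\bar u_j)$ and some further entries $\omega_1,\dots,\omega_r$, where $0\le r\le d$. Let $S$ be the smallest subspace that is defined over $K$ and contains $\nu$. It has dimension $j+r$, and hence codimension $d-r$ in the space where the $x''$-coordinates vanish.

On the latter space $dg_0,\dots,dg_d$ are linearly independent, since $dg_1,\dots,dg_d$ are independent on $W$ and only $g_0$ involves $u_j$. Their rank on $S$ is therefore at least $r+1$.

Let $G$ be the group generated by the exponents of $g_0,\dots,g_d$. Choose $\mu_1,\dots,\mu_N\in G$ such that the $\mu_i\cdot\nu$ form a basis of the free abelian group $\{\mu\cdot\nu:\mu\in G\}$, and write $y_i=y_{\mu_i}$. Each $\mu\in G$ has the form $\mu_0+\sum m_i\mu_i$, with $m_i\in\Z$ and $\mu_0\cdot\nu=0$. Here $y_{\mu_0}$ is a constant of $D$, and $\mu_0$ vanishes on $S$. Thus each $g_k$ gives a Laurent polynomial $R_k$ over the constants, with
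\[
 R_k(y)=0,\qquad dg_k(\eta)=\sum_i(\mu_i\cdot\eta)\,y_i\frac{\partial R_k}{\partial Y_i}(y)\quad(\eta\in S).
\]
The Jacobian matrix of the $R_k$ at $y$ has rank at least $r+1$. In particular $N\ge1$, and $y_1,\dots,y_N$ have transcendence degree at most $N-r-1$ over the constants.

Adjoin indeterminates $\tau_0,\dots,\tau_r$ to $L'$, with $D\tau_0=1$ and $D\tau_k=\omega_k$ for $k\geq1$. Each $\mu_i\cdot\nu$ is an $L$-linear combination of $1,\omega_1,\dots,\omega_r$. It therefore equals $Dz_i$ for an $L$-linear combination $z_i$ of the $\tau_k$. The $y_i$ and $z_i$ satisfy the hypotheses of Fact~\ref{fact:ax}. Yet their transcendence degree over the constants of the extended derivation is at most $(N-r-1)+(r+1)=N$. This contradiction proves Lemma~\ref{lem:main}, and completes the proof of Theorem~\ref{thm:pow}. \qed

\section{Hardness of containment}\label{sec:hard}

Nothing in this section depends on a conjecture. A \emph{rational system} is a conjunction $f_1>0\wedge\dots\wedge f_k>0$ in integer unknowns, where each $f_i$ is a sum of terms $c\,q_1^{x_1}\cdots q_n^{x_n}$ with $c\in\Q$ and $q_j\in\Q_{>0}$. Strict linear inequalities with integer coefficients can be written in this form by exponentiating.

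\begin{lemma}\label{lem:automata}
From a rational system one can construct finitely ambiguous PA for which containment fails if and only if the system is solvable.
\end{lemma}

\begin{proof}
The numbers $2^a3^b$ with $a,b\in\Z$ are dense in $\R_{>0}$. Hence all $f_i(x)$ are positive if and only if
\[
 1-\sum_i\bigl(2^{a_i}3^{b_i}f_i(x)-1\bigr)^2>0
\]
for some integers $a_i,b_i$. Expand this expression, and write each unknown as a difference of two natural numbers. Call the resulting unknowns $y_1,\dots,y_m$. After division by $M^{1+y_1+\dots+y_m}$ for a large integer $M$, all bases are at most $1$ and the absolute values of the coefficients sum to at most $1$.

Take one letter for each $y_j$. Represent a term $c\prod_jq_j^{y_j}$ by a final state with initial probability $|c|$ and a loop of probability $q_j$ on the $j$-th letter. The positive terms form $\cA$ and the negative terms form $\cB$. Each state carries at most one run on a word, and $\inter{\cA}-\inter{\cB}$ is our expression evaluated at the letter counts.
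\end{proof}

\subsection{Simulating irrational powers}

The construction uses the singularity of a $3\times3$ skew-symmetric matrix of logarithms. This is a familiar example in transcendence theory~\cite{wbook}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
One direction is Proposition~\ref{prop:translation}. For the other, we reduce a system as in the theorem to a rational system.

Strict inequalities define open sets. We may therefore use real unknowns $y$ that occur through integer powers of $2^y$, and replace them at the end by $a+b\log_23$ with $a,b\in\Z$.

We may also use triples of such unknowns that range over a plane
\[
 y_1+y_2\log_2p+y_3\log_2q=0,
\]
where $p,q$ are distinct odd primes. To see this, let $\lambda=(1,\log_2p,\log_2q)$. The cross product $a\mapsto\lambda\times a$ maps $\R^3$ onto the plane and has kernel $\R\lambda$. By Kronecker's theorem, $\Z^3+\R\lambda$ is dense in $\R^3$. So the image of $\Z^3$ is dense in the plane, and on that image the bases are rational:
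\[
 2^{\lambda\times a}=\bigl(p^{a_3}q^{-a_2},\ q^{a_1}2^{-a_3},\ 2^{a_2}p^{-a_1}\bigr).
\]

Introduce a real unknown $\varepsilon>0$. For any unknown $v$ and a fresh triple, the linear constraints $|y_2+v|<\varepsilon$ and $|y_3|<\varepsilon$ are satisfiable, and they force
\[
 |y_1-v\log_2p|<\varepsilon\log_2(pq).
\]
Iterating, we can multiply an unknown by any integer polynomial in the numbers $\log_2p$, with an error bounded by a computable multiple of $\varepsilon$.

Write each exponent of the given system as $\mu\cdot x=(\sum_jP_jx_j)/Q$, where $P_j$ and $Q\ne0$ are values of such polynomials. Add a real unknown $z_\mu$, and require the simulated values of $Qz_\mu$ and $\sum_j P_jx_j$ to differ by less than $\varepsilon$. These constraints are satisfiable for all $x$ and $\varepsilon>0$. They force $|z_\mu-\mu\cdot x|\le N\varepsilon$ for an integer $N$, which we can compute by approximating $Q$ numerically.

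Finally, replace each term $c\,2^{\mu\cdot x}$ by $c\,2^{z_\mu-\operatorname{sgn}(c)N\varepsilon}$. The new term is at most the old one, and tends to it as $\varepsilon\to0$. The two systems are therefore equisolvable, and Lemma~\ref{lem:automata} applies.
\end{proof}

\begin{example}
Let $\theta=\log2\log3/(\log5\log7)$. An algorithm for containment decides, given $B$, whether there are integers $a$ and $b>B$ with
\[
 |2^{b\theta-a}-1|<2^{-b}.
\]
Up to a constant factor, this asks for $|b\theta-a|<2^{-b}$. Schanuel's conjecture implies that $\theta$ is irrational, but its statement gives no lower bound on $|b\theta-a|$. The same reduction works uniformly for all $\theta\in\Q(\log_23,\log_25,\dots)$.
\end{example}

\subsection{Long counterexamples}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
By Baker's theory of linear forms in logarithms~\cite{wbook}, there is a positive integer $\kappa$ such that $|2^a3^{-b}-1|\ge(2b)^{-\kappa}$ for all integers $a$ and $b\ge1$. Consider the rational system
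\[
 b_0>0,\qquad b_i>0,\qquad |2^{a_i}3^{-b_i}-1|<2^{-2\kappa b_{i-1}}\qquad(1\le i\le k).
\]
Dirichlet's approximation theorem solves it for $i=1,\dots,k$ in turn. Every solution satisfies $2b_i>2^{2b_{i-1}}$, and hence $b_i\ge2^{b_{i-1}}$. The construction of Lemma~\ref{lem:automata} produces $O(k)$ terms in $O(k)$ unknowns, and $M=O(k)$ suffices. A word violating containment encodes a solution and has length at least $b_k$.
\end{proof}

\section{Conjecture QS follows from earlier conjectures}\label{sec:conj}

In this section, heights are absolute logarithmic Weil heights. We use special cases of two conjectures. The first is due to Waldschmidt (\cite[Chapter 14]{wbook}, \cite[Section 4]{wopen}). The second is Philippon's approximation conjecture~\cite{phil}, to which we add that the constants are computable.
\begin{enumerate}
\item[(W)] There is a constant $c$ with the following property. Let $\lambda_1,\dots,\lambda_n\in\mathbb{C}$ be linearly independent over $\Q$. Suppose that $e^{\lambda_1},\dots,e^{\lambda_n},\beta_1,\dots,\beta_n$ lie in a number field of degree $D$, and that $h\ge1$ bounds their heights and all $|\lambda_i|$. Then $\sum_i|\lambda_i-\beta_i|\ge\exp(-cnD^{1+1/n}h)$.
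\item[(P)] For each $r\ge1$ there is a computable $c_r\ge1$ with the following property. For all $\theta\in[-1,1]^r$ and $d\ge c_r$, some algebraic point $\gamma\in\mathbb{C}^r$, of degree $D$ and height $h-1$, satisfies $Dh\le c_rd^r$ and $|\theta-\gamma|\le\exp(-dDh/c_r)$.
\end{enumerate}

\begin{proposition}
\textup{(W)} and \textup{(P)} imply Conjecture QS.
\end{proposition}

\begin{proof}
Take data as in QS. Below, $a$ is a large constant, and implied constants are computable from $n$ and independent of $a$. On the complex unit polydisc around $(z,e^z)$, the $P_i$ and their first two derivatives are bounded by $\exp(T^{O(1)})$.

Apply (P), with $d=T^a$, to the $n-1$ coordinates of $(z,e^z)$ that do not index columns of the given minor, after dividing them by $\lceil e^T\rceil$. Put $\rho=dDh/c_{n-1}$, so that $T^a/c_{n-1}\le\rho\le T^{an}$. If $n=1$, take $D=h=c_0=1$. We choose $C\ge an$, so that $|P_i(z,e^z)|\le e^{-\rho}$.

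Replace those $n-1$ coordinates by their algebraic approximations, scaled back. We obtain a square system in the other $n+1$ coordinates. At the given point its values are at most $\exp(T^{O(1)}-\rho)$, and the inverse of its Jacobian matrix has norm at most $\exp(T^{O(1)})$. For large $a$, the Newton--Kantorovich theorem gives a non-singular zero of this system. The corresponding point $(\beta,\alpha)\in\mathbb{C}^{2n}$ is within $\exp(T^{O(1)}-\rho)$ of $(z,e^z)$. By B\'ezout's theorem and its arithmetic version~\cite{kps}, it has degree at most $T^{n+1}D$ and height at most $T^{O(1)}h$.

Let $\lambda_i$ be the logarithm of $\alpha_i$ closest to $z_i$. Both $|\lambda-z|$ and $|\lambda-\beta|$ are at most $\exp(T^{O(1)}-\rho)$. If the $\lambda_i$ were linearly independent over $\Q$, then (W) would give $\rho\le T^{O(1)}D^{1+1/n}h$. This means
\[
 d\le T^{O(1)}D^{1/n}\le T^{O(1)}d^{1-1/n},
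\]
which is false for large $a$.

So the $\lambda_i$ are dependent. Dependent logarithms of algebraic numbers satisfy an integer relation whose coefficients are polynomially bounded in the degree, the heights and the moduli \cite[Lemma 7.19]{wbook}. Hence $m\cdot\lambda=0$ for some non-zero $m\in\Z^n$ with $|m|\le T^{O(a)}$. Then $|m\cdot z|\le n|m|\,|\lambda-z|\le e^{-T}$ for large $a$. It remains to fix $a$, and then $C$.
\end{proof}

\section{Conclusion}

Together with the undecidability theorem of~\cite{source}, Theorem~\ref{thm:containment} gives a conditional answer to the question of when containment is decidable in terms of ambiguity: it is decidable for finite ambiguity, and undecidable from linear ambiguity onwards.

The main remaining task is to remove Conjecture QS. It is used only in Lemma~\ref{lem:rank}, for polynomials with a bounded number of monomials. Theorem~\ref{thm:hard} shows that an unconditional algorithm would have to settle questions about the approximation of rational functions of logarithms. Our procedure also comes with no complexity bound. By Theorem~\ref{thm:tower}, an elementary bound cannot be obtained by limiting the length of counterexamples.

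\begin{thebibliography}{99}

\bibitem{rabin} M.~O. Rabin, Probabilistic automata, Information and Control 6 (1963) 230--245.

\bibitem{paz} A.~Paz, Introduction to Probabilistic Automata, Academic Press, 1971.

\bibitem{frw} N.~Fijalkow, C.~Riveros, J.~Worrell, Probabilistic automata of bounded ambiguity, CONCUR 2017, LIPIcs 85, 19:1--19:14.

\bibitem{source} L.~Daviaud, M.~Jurdzi\'nski, R.~Lazi\'c, F.~Mazowiecki, G.~A. P\'erez, J.~Worrell, When are emptiness and containment decidable for probabilistic automata?, J. Comput. Syst. Sci. 119 (2021) 78--96; arXiv:1804.09077.

\bibitem{lawton} W.~M. Lawton, Joint distribution of leftmost digits in positional notation and Schanuel's conjecture, arXiv:2603.03110, Remark~1.

\bibitem{krav} A.~Kravatskiy, Decidability of the Skolem problem from Vojta's conjecture, arXiv:2612.25347.

\bibitem{jh} W.~Jian, K.~He, Decidability of the Skolem problem for integer linear recurrence sequences, arXiv:2612.20482.

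\bibitem{bacc} F.~Baccetti, The Skolem problem in arbitrary order and positivity for simple recurrences, arXiv:2612.33319.

\bibitem{hj} K.~He, W.~Jian, Effective noncancellation and positivity for simple linear recurrences, arXiv:2612.20630.

\bibitem{hier} P.~Hieronymi, Defining the set of integers in expansions of the real field by a closed discrete set, Proc. Amer. Math. Soc. 138 (2010) 2163--2168.

\bibitem{klnow} T.~Karimov, F.~Luca, J.~Nieuwveld, J.~Ouaknine, J.~Worrell, The decidability of Presburger arithmetic expanded with powers, SODA 2025.

\bibitem{zilber} B.~Zilber, Raising to powers in algebraically closed fields, J. Math. Log. 3 (2003) 217--238.

\bibitem{kp} L.~Khachiyan, L.~Porkolab, Computing integral points in convex semi-algebraic sets, FOCS 1997, 162--171.

\bibitem{mw} A.~Macintyre, A.~J. Wilkie, On the decidability of the real exponential field, in: Kreiseliana, A~K~Peters, 1996, 441--467.

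\bibitem{ax} J.~Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971) 252--268.

\bibitem{wilkie} A.~J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, J. Amer. Math. Soc. 9 (1996) 1051--1094.

\bibitem{miller} C.~Miller, Expansions of the real field with power functions, Ann. Pure Appl. Logic 68 (1994) 79--94.

\bibitem{jw} G.~O. Jones, A.~J. Wilkie, Locally polynomially bounded structures, Bull. London Math. Soc. 40 (2008) 239--248.

\bibitem{vdd} L.~van den Dries, $T$-convexity and tame extensions II, J. Symbolic Logic 62 (1997) 14--34.

\bibitem{wbook} M.~Waldschmidt, Diophantine Approximation on Linear Algebraic Groups, Springer, 2000.

\bibitem{wopen} M.~Waldschmidt, Open Diophantine problems, Moscow Math. J. 4 (2004) 245--305.

\bibitem{phil} P.~Philippon, Approximations alg\'ebriques des points dans les espaces projectifs I, J. Number Theory 81 (2000) 234--253.

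\bibitem{kps} T.~Krick, L.~M. Pardo, M.~Sombra, Sharp estimates for the arithmetic Nullstellensatz, Duke Math. J. 109 (2001) 521--598.

\end{thebibliography}

\end{document}
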